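\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand\smod[1]{\ (\operatorname{mod} #1)}
\renewcommand{\theta}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Four tenth order identities from the triple product]{Four tenth order mock theta identities\\ from the triple product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zwegers recast the first four of Ramanujan's identities for the tenth order mock theta functions as evaluations of four quadruple sums. We derive all four evaluations from a single summation, using only a finite geometric series and Jacobi's triple product identity. We also shorten the passage between these evaluations and Ramanujan's identities.
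\end{abstract}
\maketitle

\section{Introduction and statement of results}
Ramanujan's lost notebook \cite{Ram} contains eight identities for four functions $\phi$, $\psi$, $X$ and $\chi$, now called the tenth order mock theta functions. Four of the identities involve a cube root of unity. They were first proved by Choi \cite{Choi1,Choi2}, and Zwegers \cite{Zw} found a much shorter proof. Mortenson \cite{Mor} later derived them, along with two of the others, from a splitting formula for Appell--Lerch sums \cite{HM} and the Weierstrass three-term relation. For more on their history see \cite{AB} and the introduction of \cite{AM}. In this paper we show that the only theta function identity they require is the triple product.

Let $0<|q|<1$ and fix a cube root $t=q^{1/3}$, so that $q^{n/3}$ means $t^n$. Summation indices range over $\Z$ unless a restriction is shown. With $(x;q)_\infty=\prod_{n\geq0}(1-xq^n)$, the triple product identity \cite[Theorem 352]{HW} is
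\begin{equation}\label{jtp}
\Theta(x;q):=\sum_n(-1)^nq^{n(n-1)/2}x^n=(q;q)_\infty(x;q)_\infty(q/x;q)_\infty .
\end{equation}
Put $\kappa:=(q;q^2)_\infty=1/(-q;q)_\infty$. The values $\Theta(q;q^2)$ and $\Theta(-q;q)$ give Gauss's formulas
\begin{equation}\label{gauss}
\begin{split}
\theta(q)&:=\sum_n(-1)^nq^{n^2}=\kappa\,(q;q)_\infty=\frac{(q;q)_\infty^2}{(q^2;q^2)_\infty},\\
\tau(q)&:=\sum_nq^{n(n+1)/2}=\frac{2(q^2;q^2)_\infty}{\kappa}=\frac{2(q^2;q^2)_\infty^2}{(q;q)_\infty},
\end{split}
\end{equation}
and the derivative of \eqref{jtp} at $x=1$ gives Jacobi's formula
\begin{equation}\label{cube}
\sum_{n\geq0}(-1)^n(2n+1)q^{n(n+1)/2}=(q;q)_\infty^3 .
\end{equation}

\begin{definition}
For $r,s\in\Z$ write $Q=r^2+3rs+s^2$. Following \cite{Zw}, let $\rho_{r,s}$ be $1$ if $r,s\geq0$, be $-1$ if $r,s<0$, and be $0$ otherwise. Let $\delta(r)$ be $1$ if $3\mid r$ and $0$ otherwise.
\end{definition}

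Choi \cite[\S2.2]{Choi1}, \cite[\S2.2]{Choi2} converted Ramanujan's four $q$-hypergeometric series into the double sums
\begin{equation}\label{def}
\begin{split}
\theta(q)\phi(q)&=\sum_{r,s}\rho_{r,s}(-1)^{r+s}q^{Q+r+s},\\
\theta(q)\psi(q)&=-\sum_{r,s}\rho_{r,s}(-1)^{r+s}q^{Q+3r+3s+2},\\
\tau(q)X(q)&=2\sum_{r,s}\rho_{r,s}\,q^{2Q+r+s},\\
\tau(q)\bigl(2-\chi(q)\bigr)&=2\sum_{r,s}\rho_{r,s}\,q^{2Q-3r-3s+1}.
\end{split}
\end{equation}
Both \cite{Zw} and \cite{Mor} start from these formulas, and we take them as definitions. If $\omega$ is a primitive cube root of unity, Ramanujan's identities read
\begin{equation}\label{id}
\begin{split}
t^2\phi(q^3)-\frac{\psi(\omega t)-\psi(\omega^2t)}{\omega-\omega^2}&=-\frac{t\,\theta(t)}{\kappa\,\theta(q)}\sum_n(-1)^nq^{n(5n+3)/2},\\
t^{-2}\psi(q^3)+\frac{\omega\phi(\omega t)-\omega^2\phi(\omega^2t)}{\omega-\omega^2}&=\frac{\theta(t)}{\kappa\,\theta(q)}\sum_n(-1)^nq^{n(5n+1)/2},\\
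X(q^3)-\frac{\omega\chi(\omega t)-\omega^2\chi(\omega^2t)}{\omega-\omega^2}&=\frac{\kappa\,\tau(t)}{\tau(q)}\sum_n(-1)^nq^{n(5n+1)},\\
\chi(q^3)+t^2\,\frac{X(\omega t)-X(\omega^2t)}{\omega-\omega^2}&=-\frac{q\kappa\,\tau(t)}{\tau(q)}\sum_n(-1)^nq^{n(5n+3)}.
\end{split}
\end{equation}
They are equivalent to the following statement, which is the main result of \cite{Zw}.

\begin{theorem}\label{theo}
The sums
\begin{align*}
L_1&:=\sum_{k,l,r,s}\rho_{r,s}(-1)^{k+l+r+s}\bigl(\delta(k)-\delta(r)\bigr)\bigl(\delta(l)-\delta(s)\bigr)\\*
&\hspace{14em}\times q^{(k^2+l^2+Q+3r+3s+1)/3},\\
L_2&:=\sum_{k,l,r,s}\rho_{r,s}(-1)^{k+l+r+s}\bigl(\delta(k)-\delta(r-1)\bigr)\bigl(\delta(l)-\delta(s-1)\bigr)\\*
&\hspace{14em}\times q^{(k^2+l^2+Q+r+s)/3},\\
L_3&:=\sum_{k,l,r,s}\rho_{r,s}\bigl(\delta(k-1)-\delta(r)\bigr)\bigl(\delta(l-1)-\delta(s)\bigr)\\*
&\hspace{14em}\times q^{(k(k+1)/2+l(l+1)/2+2Q+3r+3s)/3},\\
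L_4&:=\sum_{k,l,r,s}\rho_{r,s}\bigl(\delta(k-1)-\delta(r+1)\bigr)\bigl(\delta(l-1)-\delta(s+1)\bigr)\\*
&\hspace{14em}\times q^{(k(k+1)/2+l(l+1)/2+2Q+r+s-2)/3}
\end{align*}
have the values
\begin{align*}
L_1&=-(q;q)_\infty\,\theta(q)^2\sum_n(-1)^nq^{n(5n+3)/2},\\
L_2&=(q;q)_\infty\,\theta(q)^2\sum_n(-1)^nq^{n(5n+1)/2},\\
L_3&=(q^2;q^2)_\infty\,\tau(q)^2\sum_n(-1)^nq^{n(5n+1)},\\
L_4&=(q^2;q^2)_\infty\,\tau(q)^2\sum_n(-1)^nq^{n(5n+3)}.
\end{align*}
\end{theorem}

These series converge absolutely, because $rs\geq0$ whenever $\rho_{r,s}\neq0$. We may therefore sum over $k$ and $l$ first, which produces values of
\begin{equation}\label{ab}
\begin{split}
\alpha(r)&:=\sum_k\bigl(\delta(k)-\delta(r)\bigr)(-1)^kq^{k^2/3},\\
\beta(r)&:=\sum_k\bigl(\delta(k-1)-\delta(r)\bigr)q^{k(k+1)/6}.
\end{split}
\end{equation}
Our proof has two steps. First, up to a factor independent of $r$, the series $\alpha(r)$ is the part of $\tau(t)$ coming from one residue class modulo $3$, and $\beta(r)$ is such a part of $\theta(t)$. Second, after this exchange the quadratic form in $r$ and $s$ is a multiple of $(r+s)^2$. The sum along each line $r+s=n$ is then a finite geometric series.

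The closest earlier argument is that of Zwegers. He establishes two theta function identities in an auxiliary variable by locating zeros and showing that an elliptic function is constant. He combines them with Kronecker's identity, quoted from \cite[Theorem 1.5]{Hick}, and extracts a coefficient in two variables for each $L_i$. Our two steps are related to these ingredients as follows. Lemma \ref{exchange} is the coefficientwise form of his two identities. We prove it from the classical $3$-dissections of $\theta$ and $\tau$ (see \cite[p.~49]{Ber}), whose product formulas serve in \cite{Zw} to determine two constants. Equation \eqref{orth} is the coefficientwise form of Kronecker's identity with its denominators cleared, and we prove it directly in a few lines. Thus we need neither the elliptic function argument, nor Kronecker's identity, nor the constant term method.

Section 2 gives a new derivation of the equivalence of \eqref{id} and Theorem \ref{theo}, which treats the four cases together and avoids the check of $81$ residue classes in \cite{Zw}. Section 3 contains the proof of Theorem \ref{theo} and does not depend on Section 2.

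\section{Rewriting Ramanujan's identities}
Each left hand side in \eqref{id} turns out to be a multiple of a second divided difference at the points $0$, $\omega$, $\omega^2$. The following lemma evaluates it.

\begin{lemma}\label{diff}
Let $D(w)=A+Bw$ be nonzero at $0$, $\omega$ and $\omega^2$. Let $N(w)=N_0+N_1w+N_2w^2$ and $R=N/D$. Then
\begin{equation}\label{dd}
R(0)+\frac{\omega^2R(\omega)-\omega R(\omega^2)}{\omega-\omega^2}=\frac{B^2N_0-ABN_1+A^2N_2}{D(0)D(\omega)D(\omega^2)}.
\end{equation}
\end{lemma}
\begin{proof}
Put $P=D(\omega)D(\omega^2)=A^2-AB+B^2$. For $N=1$, $w$ and $w^2$ the left hand side equals
\[
\frac1A+\frac{B-A}{P}=\frac{B^2}{AP},\qquad -\frac BP\qquad\text{and}\qquad \frac AP
\]
respectively. The general case follows by linearity.
\end{proof}

Before applying this we rewrite the formula for $\chi$, as is done in \cite{Zw}. The number $\rho_{r,s}+\rho_{-r,-s}$ counts the zeros among $r$ and $s$, and $2\sum_nq^{2n^2+3n+1}=\tau(q)$. So changing the signs of $r$ and $s$ in the last line of \eqref{def} gives
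\begin{equation}\label{chi}
\tau(q)\chi(q)=2\sum_{r,s}\rho_{r,s}\,q^{2Q+3r+3s+1}.
\end{equation}

For the sum $L_i$ we choose
\[
D(w)=\begin{cases}\sum_k(-1)^kt^{k^2}w^{1-\delta(k)}&\text{if } i=1,2,\\[2pt] \sum_kt^{k(k+1)/2}w^{1-\delta(k-1)}&\text{if } i=3,4,\end{cases}
\]
and
\[
N(w)=\sum_{r,s}\rho_{r,s}\,\varepsilon^{r+s}\,t^{e}\,w^{\nu},\qquad \nu=2-\delta(r-j)-\delta(s-j).
\]
Here $\varepsilon$, $j$ and $e$ are taken from the following table, whose last two columns are justified below.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|rrl|ll}
i&\varepsilon&j&e&R(0)&R(w)\text{ for }w^3=1\\ \hline
1&-1&0&Q+3r+3s+1&t\,\phi(q^3)&-t^{-1}w\,\psi(wt)\\
2&-1&1&Q+r+s&t^{-2}\psi(q^3)&w^2\phi(wt)\\
3&1&0&2Q+3r+3s&\frac12t^{-1}X(q^3)&\frac12t^{-1}\chi(t/w)\\
4&1&-1&2Q+r+s-2&-\frac12t^{-4}\chi(q^3)&\frac12t^{-2}w\,X(t/w)
\end{array}
\]
The relevant series in \eqref{ab} equals $-B$ when its argument is divisible by $3$, and equals $A$ otherwise. Hence the numerator on the right of \eqref{dd} is exactly $L_i$.

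Let $w^3=1$, and note that $\nu\equiv(r-j)^2+(s-j)^2\smod3$. For $i=1,2$ we have $\nu\equiv e-1$ and $D(w)=\theta(wt)$. For $i=3,4$ we have $\nu\equiv-e$ and $D(w)=w\,\tau(t/w)$. With \eqref{def} and \eqref{chi} this gives the last column.

The value $D(0)$ is $\theta(q^3)$ for $i=1,2$ and $t\,\tau(q^3)$ for $i=3,4$. The value $N(0)$ is the sum over $r\equiv s\equiv j\smod3$. In the four cases we replace $(r,s)$ in it by $(3r,3s)$, $(-3r-2,-3s-2)$, $(3r,3s)$ and $(-3r-1,-3s-1)$. This preserves $\varepsilon^{r+s}$, multiplies $\rho_{r,s}$ by $(-1)^{i-1}$, and turns $e$ into
\begin{gather*}
9(Q+r+s)+1,\qquad 9(Q+3r+3s+2)-2,\\
9(2Q+r+s),\qquad 9(2Q+3r+3s+1)-3
\end{gather*}
respectively. This gives the column $R(0)$.

The denominator in \eqref{dd} is handled as in \cite{Zw}. For $F(q)=(q;q)_\infty$ we have
\[
F(q^3)F(t)F(\omega t)F(\omega^2t)=F(q^3)F(q)^3\prod_{n\geq1,\ 3\nmid n}(1-q^n)=F(q)^4 .
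\]
Replacing $t$ by $t^2$ shows that the two outer expressions also agree for $F(q)=(q^2;q^2)_\infty$. By \eqref{gauss} they then agree for $F=\theta$ and $F=\tau$. So the denominator is $\theta(q)^4/\theta(t)$ for $i=1,2$ and $t\,\tau(q)^4/\tau(t)$ for $i=3,4$.

By the table, the left hand sides of \eqref{id} are $t$, $1$, $2t$ and $-2t^4$ times the left hand side of \eqref{dd}. They are therefore equal to
\[
\frac{t\,\theta(t)}{\theta(q)^4}L_1,\qquad\frac{\theta(t)}{\theta(q)^4}L_2,\qquad\frac{2\tau(t)}{\tau(q)^4}L_3,\qquad-\frac{2q\,\tau(t)}{\tau(q)^4}L_4 .
\]
Since $(q;q)_\infty/\theta(q)=1/\kappa$ and $2(q^2;q^2)_\infty/\tau(q)=\kappa$, each identity in \eqref{id} is equivalent to the corresponding evaluation in Theorem \ref{theo}.

\section{Proof of Theorem \ref{theo}}
The first lemma exchanges the roles of $\theta$ and $\tau$.

\begin{lemma}\label{exchange}
For $r\in\Z$ let
\[
f_r:=\sum_{k\equiv r\smod3}(-1)^kq^{k^2/3},\qquad g_r:=\sum_{k\equiv r+1\smod3}q^{k(k+1)/6}.
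\]
Then $\alpha(r)=\kappa\,g_r$ and $\beta(r)=-2\kappa^{-1}f_r$.
\end{lemma}
\begin{proof}
All four series depend only on $r$ modulo $3$. The substitutions $k\mapsto-k$ and $k\mapsto-1-k$ show that $f_{-1}=f_1$ and $g_{-1}=g_1$. Hence
\[
\alpha(0)=-2f_1,\qquad\alpha(\pm1)=f_0,\qquad\beta(0)=-2g_1,\qquad\beta(\pm1)=g_0,
\]
and both assertions reduce to the same two equations, $f_0=\kappa g_1$ and $-2f_1=\kappa g_0$. Now $f_0=\theta(q^3)$ and $g_0=t\,\tau(q^3)$, while \eqref{jtp} and \eqref{gauss} give
\begin{align*}
g_1&=\Theta(-q^2;q^3)=(q^3;q^3)_\infty\frac{(-q;q)_\infty}{(-q^3;q^3)_\infty}=\kappa^{-1}\theta(q^3),\\
-2f_1&=2t\,\Theta(q^5;q^6)=2t\,(q^6;q^6)_\infty\frac{(q;q^2)_\infty}{(q^3;q^6)_\infty}=\kappa\,t\,\tau(q^3).\qedhere
\end{align*}
\end{proof}

The second lemma is the summation common to all four identities.

\begin{lemma}\label{sum}
For $z\neq0$ let
\[
c_r(z;q):=(-1)^r\sum_aq^{r(r+1)/2+ar+a(3a+1)/2}z^a .
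\]
Then
\[
\sum_{r,s}\rho_{r,s}\,q^{rs}c_r(z;q)\,c_s(z;q)=(q;q)_\infty^3\sum_a(-1)^aq^{a(5a+1)/2}z^{2a}.
\]
\end{lemma}
\begin{proof}
Expand $c_r$ with index $a$ and $c_s$ with index $b$. The quadratic part of the exponent of $q$ is $rs+\frac12(r+a)^2+\frac12(s+b)^2+a^2+b^2$, with $rs\geq0$, so the quadruple sum converges absolutely. It equals
\[
\sum_{a,b}q^{a(3a+1)/2+b(3b+1)/2}z^{a+b}S_{a,b},
\]
where
\[
S_{a,b}:=\sum_{r,s}\rho_{r,s}(-1)^{r+s}q^{(r+s)(r+s+1)/2+ar+bs}.
\]
It is therefore enough to prove that
\begin{equation}\label{orth}
S_{a,b}=\begin{cases}(-1)^aq^{-a(a+1)/2}(q;q)_\infty^3&\text{if } a=b,\\ 0&\text{if } a\neq b.\end{cases}
\end{equation}

On the line $r+s=n$ the weight $\rho_{r,s}$ is $1$ for $0\leq r\leq n$, is $-1$ for $n<r<0$, and is $0$ elsewhere. So for every $n\in\Z$ a finite geometric series gives
\[
\sum_{r+s=n}\rho_{r,s}\,q^{ar+bs}=\begin{cases}\dfrac{q^{a(n+1)}-q^{b(n+1)}}{q^a-q^b}&\text{if } a\neq b,\\[8pt] (n+1)q^{an}&\text{if } a=b.\end{cases}
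\]
Multiply by $(-1)^nq^{n(n+1)/2}$ and sum over $n$. For $a\neq b$ we obtain
\[
S_{a,b}=-\frac{\Theta(q^a;q)-\Theta(q^b;q)}{q^a-q^b}=0,
\]
because the product in \eqref{jtp} vanishes at integral powers of $q$. For $a=b$ we replace $n$ by $n-a$ and obtain
\[
S_{a,a}=(-1)^aq^{-a(a+1)/2}\sum_n(-1)^n(n+1-a)q^{n(n+1)/2}.
\]
Pairing the terms $n$ and $-1-n$ turns the last sum into \eqref{cube}. This proves \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo}]
Summing over $k$ and $l$ first, we see that each of $t^{-1}L_1$, $L_2$, $L_3$ and $t^2L_4$ has the form
\[
\sum_{r,s}\rho_{r,s}\,p^{rs}u_ru_s .
\]
Here $p=q$ in the first two cases, $p=q^2$ in the last two, and $u_r$ is respectively
\begin{align*}
(-1)^rq^{(r^2+3r)/3}\alpha(r)&=\kappa\,t\,c_r(q^{-2};q),\\
(-1)^rq^{(r^2+r)/3}\alpha(r-1)&=\kappa\,c_r(1;q),\\
q^{(2r^2+3r)/3}\beta(r)&=-2\kappa^{-1}c_r(-q^{-1};q^2),\\
q^{(2r^2+r)/3}\beta(r+1)&=2\kappa^{-1}t\,c_r(-q;q^2).
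\end{align*}
Once Lemma \ref{exchange} is inserted on the left, these four equalities hold term by term, since
\begin{align*}
\tfrac{r^2+3r}{3}+\tfrac{k(k+1)}{6}&=\tfrac{r(r+1)}{2}+ar+\tfrac{3a^2-3a}{2}+\tfrac13&&\text{for } k=r+3a-2,\\
\tfrac{r^2+r}{3}+\tfrac{k(k+1)}{6}&=\tfrac{r(r+1)}{2}+ar+\tfrac{3a^2+a}{2}&&\text{for } k=r+3a,\\
\tfrac{2r^2+3r}{3}+\tfrac{k^2}{3}&=r(r+1)+2ar+3a^2&&\text{for } k=r+3a,\\
\tfrac{2r^2+r}{3}+\tfrac{k^2}{3}&=r(r+1)+2ar+3a^2+2a+\tfrac13&&\text{for } k=r+3a+1.
\end{align*}
Lemma \ref{sum}, with $p$ in place of $q$, now gives
\begin{align*}
L_1&=\kappa^2(q;q)_\infty^3\sum_a(-1)^aq^{(a-1)(5a-2)/2},\\
L_2&=\kappa^2(q;q)_\infty^3\sum_a(-1)^aq^{a(5a+1)/2},\\
L_3&=4\kappa^{-2}(q^2;q^2)_\infty^3\sum_a(-1)^aq^{a(5a-1)},\\
L_4&=4\kappa^{-2}(q^2;q^2)_\infty^3\sum_a(-1)^aq^{a(5a+3)}.
\end{align*}
By \eqref{gauss}, the factors in front of the sums are $(q;q)_\infty\theta(q)^2$ and $(q^2;q^2)_\infty\tau(q)^2$. Putting $a=n+1$ in the first sum and $a=-n$ in the third completes the proof.
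\end{proof}

\end{document}
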